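\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exple}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\fg}{\mathfrak g}\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\fh}{\mathfrak h}\newcommand{\hh}{\hat{\mathfrak h}}
\newcommand{\fl}{\mathfrak l}\newcommand{\hl}{\hat{\mathfrak l}}
\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}\newcommand{\fs}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}\newcommand{\fsp}{\mathfrak{sp}}
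\newcommand{\cC}{\mathcal C}\newcommand{\tC}{\tilde{\mathcal C}}
\newcommand{\cF}{\mathcal F}\newcommand{\hF}{\hat{\mathcal F}}
\newcommand{\hG}{\hat G}\newcommand{\hE}{\hat E}\newcommand{\hn}{\hat\nu}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\End}{End}

\begin{document}

\title{The dominance faces of the generalized LR-cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Summary}

Let $G\subset\hG$ be connected reductive groups. The pairs of dominant weights $(\mu,\hn)$ such that $V_\mu$ occurs in $V_{\hn}$ generate a polyhedral cone. Each face of the dominant chamber of $G$ cuts out a face of this cone, and Montagard and Ressayre asked for its dimension. We give this dimension in closed form, for every pair of groups and every face. We also decide which dominance inequalities, of $G$ or of $\hG$, define facets. For an indecomposable pair they all do, except for the Gelfand--Tsetlin pairs, where none does.

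\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero. Let $G$ be a connected reductive subgroup of a connected reductive group $\hG$, and let $E$ and $\hE$ be their rational weight spaces. Restriction of representations from $\hG$ to $G$ gives the finitely generated semigroup
$$\cC=\{(\mu,\hn)\text{ dominant}\ :\ \mathrm{Hom}_G(V_\mu,V_{\hn})\ne0\}.$$
The cone $\tC\subset E\times\hE$ that it generates is the \emph{generalized Littlewood--Richardson cone}. Tensor products and plethysms are the basic examples.

By a \emph{face} $\cF$ we mean the span of a face of the dominant chamber of $G$. The dimension of a set of weights is that of its span. Following Montagard and Ressayre \cite{MR}, put
$$\cC_\cF=\cC\cap(\cF\times\hE),\qquad \delta_\cF=(\dim\cC-\dim\cC_\cF)-(\dim E-\dim\cF).$$
Then $\delta_\cF\geq0$, and $\cF$ is called \emph{full} if $\delta_\cF=0$. A wall is full exactly when its dominance inequality defines a facet of $\tC$.

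The main theorem of \cite{MR} expresses $\delta_\cF$ as a difference of dimensions of two reductive isotropy groups on an auxiliary variety. It is used there to treat tensor products, extending a result of Knutson, Tao and Woodward \cite{KTW}, and three further families. Later Ressayre \cite{R1}, building on \cite{BS,BK}, found an irredundant list of inequalities for $\tC$ \emph{as a subset of the dominant chamber}. He also parametrized the faces that meet the interior of that chamber \cite{R2}. The faces $\cC_\cF$ lie on its boundary, and two further cases of them are known. The dimension of $\cC_{\{0\}}$ is the rank of $\hG/G$, which Losev \cite{Lo} computed for all pairs. Pezzini and van Pruijssen \cite{PvP} found generators of $\cC_\cF$ for the strictly indecomposable multiplicity free systems.

We solve the problem in general. Call the pair $\fg\subset\hg$ of Lie algebras \emph{reduced} if $\hg$ is semisimple and $\fg$ contains no nonzero ideal of $\hg$. Call it \emph{indecomposable} if it is not a direct sum of two nonzero pairs. Section~\ref{first} shows that nothing is lost by making these two assumptions. The \emph{Gelfand--Tsetlin pairs} are
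$$\gl_n\subset\fsl_{n+1}\quad(n\geq1),\qquad\qquad \so_n\subset\so_{n+1}\quad(n\geq3).$$

\begin{theo}\label{th:walls}
Let $\fg\subset\hg$ be reduced and indecomposable. If it is not isomorphic to a Gelfand--Tsetlin pair, then every dominance inequality of $G$ and every dominance inequality of $\hG$ defines a facet of $\tC$. For a Gelfand--Tsetlin pair, none of them does.
\end{theo}

Together with \cite{R1}, this gives the complete list of facets of $\tC$. The proof, in Section~\ref{walls}, uses no classification of subgroups.

For faces of any dimension, let $L$ be the Levi subgroup of $G$ whose roots are those orthogonal to $\cF$. Let $\fl_*$ be the isotropy algebra in $\fl$ of a general point of $\hg/\fg$.

\begin{theo}\label{th:rank}
For a reduced pair, $\fl_*$ is reductive and $\delta_\cF=\rk\fl_*$.
\end{theo}

This is Proposition~\ref{prop:rank}. It is a short application of Knop's theorem on cotangent bundles \cite{Kn}; see also Panyushev \cite{Pa}, who gives a recursive method for the rank of a given homogeneous space. Our main task is to evaluate $\rk\fl_*$ for all triples $\fl\subset\fg\subset\hg$.

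Losev's classification attaches to a reduced pair an ideal $\fe$ of $\fg$, its \emph{essential part}. This ideal is built from pairs $\fh_i\subset\hh_i$ $(1\le i\le N)$ taken from an explicit list, and a face $\cF$ determines a Levi subalgebra $\fl_i$ of each $\fh_i$. The tables of Section~\ref{all} assign an integer $d(\fl_i)$ to every such Levi subalgebra, and designate some of them as \emph{marked}.

\begin{theo}\label{th:table}
Let $\fg\subset\hg$ be any reduced pair and $\cF$ any face. Let $J$ be the set of $i$ such that $\fl_i$ is marked. Then
\begin{equation}\label{eq:main}
\delta_\cF=\sum_{i=1}^N d(\fl_i)-|J|+\dim\Big(\fe\cap\bigoplus_{i\in J}\fz(\fh_i)\Big).
\end{equation}
\end{theo}

In Section~\ref{examples} we give examples and characterize the pairs all of whose faces are full. We also note there that \cite[Th\'eor\`eme 3]{MR} needs a correction when $G$ is not semisimple. The tables are computed in Section~\ref{aux}.

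Faces of higher codimension that involve the chamber of $\hG$ are not tabulated. For these we prove an exact formula (Proposition~\ref{prop:span}) and a sufficient condition for maximal dimension (Proposition~\ref{prop:ineq}).

\section{First properties}\label{first}

\subsection{Notation}

Lie algebras are denoted by gothic letters, and $\fz(\cdot)$ is the centre. The rank of a reductive Lie algebra includes its centre. A \emph{toral} algebra is the Lie algebra of a torus. We put $a_+=\max(a,0)$.

Fix maximal tori and Borel subgroups $T\subset B\subset G$ and $\hat T\subset\hat B\subset\hG$. Let $\hat B^-$ be opposite to $\hat B$. A face $\cF$ gives $L\supset T$ and the parabolic subgroup $P$ generated by $L$ and $B$. A face $\hF$ for $\hG$ gives $\hat L\supset\hat T$ and the parabolic subgroup $Q$ generated by $\hat L$ and $\hat B^-$. We regard elements of $\cF$ and $\hF$ as linear forms on $\fp$ and $\fq$, and set
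$$\cC_{\cF,\hF}=\cC\cap(\cF\times\hF).$$

When a reductive group acts linearly, the isotropy algebras of the points of some dense open set are conjugate \cite[\S7]{PV}. Any one of them is called the \emph{generic isotropy}.

\subsection{Reduced pairs}

Finite coverings of the groups do not change $\tC$. The cone of a direct sum of pairs is the product of their cones, and $\delta_\cF$ is additive in this situation.

\begin{lem}\label{lem:red}
Let $\fn$ be the largest ideal of $\hg$ contained in $\fg+\fz(\hg)$. The pair $(\fg+\fz(\hg))/\fn\subset\hg/\fn$ is reduced. The cone $\tC$ is isomorphic to the product of the cone of this pair with the dominant chamber of $\fn$, compatibly with the dominance inequalities. In particular $\delta_\cF$ may be computed in the reduced pair, and the simple roots of $\fn$ always give facets.
\end{lem}

\begin{proof}
The connected centre $Z$ of $\hG$ acts on $V_{\hn}$ by a character that depends linearly on $\hn$. So $G$ and $GZ$ have the same submodules in $V_{\hn}$, and restriction of weights identifies their cones. We may thus assume $Z\subset G$. The pair is then the direct sum of $\fn\subset\fn$ and a reduced pair. The cone of $\fn\subset\fn$ is the dominant chamber, embedded diagonally.
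\end{proof}

From now on the pair is reduced and $\hG$ is simply connected. We identify $\hg/\fg$ with the orthogonal $\fm$ of $\fg$ for the Killing form. It is an orthogonal $\fg$-module. It is faithful, because the kernel of the action is an ideal of $\hg$.

\section{Generic isotropy}

\subsection{Reminders}

\begin{lem}\label{lem:ros}
Let an algebraic group $H$ act on a smooth irreducible variety $X$. For general $y\in X$, the codimension of $Hy$ is the transcendence degree of $k(X)^H$, and $H_y$ acts trivially on $T_yX/T_y(Hy)$.
\end{lem}

\begin{proof}
The first assertion is Rosenlicht's theorem \cite[\S2.3]{PV}. It implies that the conormal space of a general orbit is spanned by differentials of rational invariants. These are fixed by $H_y$.
\end{proof}

\begin{lem}[Knop]\label{lem:knop}
Let a connected reductive group $H$ act on a smooth irreducible quasi-affine variety $X$. Let $r$ be the dimension of the span of the highest weights of $k[X]$. Then the isotropy algebra of a general point of $T^*X$ is reductive, of rank $\rk H-r$.
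\end{lem}

\begin{proof}
See \cite[Satz 8.1, Korollar 8.2]{Kn}, restated in \cite[Proposition 2.1]{Lo}.
\end{proof}

\subsection{The span of a face}

The next statement follows the method of \cite{MR}, with parabolic subgroups on both sides.

\begin{prop}\label{prop:span}
For general $g\in\hG$, the span of $\cC_{\cF,\hF}$ is the set of $(\mu,\hn)\in\cF\times\hF$ such that
$$\mu(x)=\hn(\Ad(g^{-1})x)\qquad\text{for all }x\in\fp\cap\Ad(g)\fq .$$
\end{prop}

\begin{proof}
Let $H=P\times Q$ act on $\hG$ by $(p,q)\cdot g=pgq^{-1}$. Put $H'=[H,H]$ and $A=H/H'$. By the decomposition $k[\hG]=\bigoplus V_{\hn}\otimes V_{\hn}^*$, a pair of characters $(\mu,\hn)$ lies in $\cC_{\cF,\hF}$ if and only if some nonzero $f\in k[\hG]$ satisfies
\begin{equation}\label{eq:semi}
f(pgq^{-1})=\mu(p)^{-1}\hn(q)f(g).
\end{equation}
Let $A_0$ be the neutral component of the kernel of the torus $A$ acting on $k[\hG]^{H'}$. We must show that $A_0$ is the image of $H_g^\circ$ in $A$.

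Choose finitely many functions \eqref{eq:semi} whose weights generate the semigroup. If none vanishes at $g$, the image of $H_g^\circ$ lies in $A_0$.

Conversely, let $H_0\subset H$ be the preimage of $A_0$. The algebra $k[\hG]$ is factorial, and $H'$ is connected without nontrivial characters. Hence $k(\hG)^{H'}$ is the fraction field of $k[\hG]^{H'}$ \cite[Theorem 3.3]{PV}, and so it equals $k(\hG)^{H_0}$. By Lemma~\ref{lem:ros}, general orbits of $H'$ and $H_0$ have the same dimension. Therefore $\dim(H_0)_g-\dim H'_g=\dim A_0$, as required.
\end{proof}

\begin{prop}\label{prop:ineq}
Suppose that $\cC_{\cF,\hF}$ does not span $\cF\times\hF$. Then there is a nonzero $x\in\ft$ whose rank as an operator on $\fm$ is at most the number of roots of $L\times\hat L$.
\end{prop}

\begin{proof}
Take $g$ general and put $\fq'=\Ad(g)\fq$. By the preceding proof, $P\cap gQg^{-1}$ contains a nontrivial torus. Let $x\neq0$ be in its Lie algebra. It lies in a Levi subalgebra $\fl'$ of $\fp$ and in a Levi subalgebra $\hl'$ of $\fq'$. A subscript $c$ will denote the eigenspace of $x$ for the eigenvalue $c$. Since opposite nilradicals are dual to each other,
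$$\dim\fp_c+\dim\fp_{-c}=\dim\fg_c+\dim\fl'_c,\qquad
\dim\fq'_c+\dim\fq'_{-c}=\dim\hg_c+\dim\hl'_c .$$
By Lemma~\ref{lem:ros}, $x$ acts trivially on $\hg/(\fp+\fq')$. So $\hg_c=\fp_c+\fq'_c$ for $c\ne0$. Adding the resulting inequalities for $c$ and $-c$ gives
$$\dim\fm_c\leq\dim\fl'_c+\dim\hl'_c .$$
Now sum over $c\neq0$, and conjugate $x$ into $\ft$.
\end{proof}

For $\cF=E$ and $\hF=\hE$ we recover the fact that $\cC$ spans $E\times\hE$ \cite[Corollaire 1]{MR}. Hence
\begin{equation}\label{eq:delta}
\delta_\cF=\dim\cF+\rk\hG-\dim\cC_\cF .
\end{equation}

\subsection{The defect as a rank}

\begin{prop}\label{prop:rank}
\begin{enumerate}
\item[(i)] The generic isotropy $\fl_*$ of $\fl$ on $\fm$ is reductive, of rank $\delta_\cF$.
\item[(ii)] For general $g\in\hG$, the algebra $\fg\cap\Ad(g)\hl$ is reductive. Its rank is the codimension of $\cC_{E,\hF}$ in $E\times\hF$.
\end{enumerate}
\end{prop}

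\begin{proof}
(i) Put $S=P/[P,P]$ and $X=\hG/[P,P]$. The variety $X$ is quasi-affine, since $[P,P]$ has no nontrivial character. It is homogeneous under $\hG\times S$, with isotropy group $P$. The highest weights of $k[X]=\bigoplus V_{\hn}^*\otimes V_{\hn}^{[P,P]}$ span a space of dimension $\dim\cC_\cF$. Moreover
$$T^*X=(\hG\times S)\times_P[\fp,\fp]^\perp,\qquad [\fp,\fp]^\perp=\fm\oplus\fz(\fl)\oplus\fp^u,$$
where $P^u$ is the unipotent radical of $P$. For general $z\in\fz(\fl)$, the group $P^u$ acts simply transitively on $z+\fp^u$, and $P_z=L$. A general point of $[\fp,\fp]^\perp$ is thus conjugate to some $v+z$ with $v$ general in $\fm$. The isotropy group of $v+z$ is $L_v$. Lemma~\ref{lem:knop} and \eqref{eq:delta} give the result.

(ii) Put $\hat S=Q/[Q,Q]$ and $X=\hG/[Q,Q]$. The same argument shows that the isotropy group in $\hG\times\hat S$ of a general point of $T^*X$ projects isomorphically onto a general conjugate of $\hat L$. Apply Lemma~\ref{lem:knop} to the subgroup $G\times\hat S$.
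\end{proof}

\section{Walls}\label{walls}

\begin{lem}\label{lem:two}
If some $x\in\ft$ has rank $2$ on $\fm$, then $\fg\subset\hg$ has a Gelfand--Tsetlin pair as a direct summand.
\end{lem}

\begin{proof}
\emph{Splitting $\fg$.} The weights of $\fm$ that do not vanish at $x$ are two opposite weights $\pm\epsilon$, of multiplicity one. Let $\pm\epsilon_1,\dots,\pm\epsilon_n$ be their conjugates under the Weyl group of $G$. Conjugating multiples of $x$, we get $x_i\in\ft$ such that $\epsilon_i(x_i)=1$ and all weights of $\fm$ other than $\pm\epsilon_i$ vanish at $x_i$. As $\fm$ is faithful, these conditions determine $x_i$.

The Weyl group therefore acts on the $x_i$ by signed permutations, transitively on the indices. It preserves the decomposition
$$\ft=\ft_1\oplus\ft_2,\qquad \ft_1=\bigoplus kx_i,\qquad\ft_2=\bigcap\ker\epsilon_i .$$
Each reflection is trivial on one of the two summands. So $\fg=\fg_1\oplus\fg_2$, where $\fg_j$ is an ideal with Cartan subalgebra $\ft_j$.

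\emph{Identifying $\fg_1$.} The roots of $\fg_1$ are weights of $\so(\fm)=\Lambda^2\fm$. They are thus of the form $\pm\epsilon_i\pm\epsilon_j$ $(i\ne j)$ or $\pm\epsilon_i$. Join $i$ and $j$ when one of $\epsilon_i\pm\epsilon_j$ is a root. By transitivity this graph is connected. After changing signs along a spanning tree, all the $\epsilon_i-\epsilon_j$ are roots. Invariance under reflections then leaves three possibilities:
$$\fg_1=\gl_n\ (n\geq1),\qquad\fg_1=\so_{2n}\ (n\geq2),\qquad\fg_1=\so_{2n+1}\ (n\geq1).$$
The weights show that $\fm$ is the sum of a trivial $\fg_1$-module and a module $\fm_1$. Here $\fm_1=k^n\oplus(k^n)^*$ in the first case, and $\fm_1$ is the standard module in the other two.

\emph{Splitting $\hg$.} Let $\fc$ be the centralizer of $\fg_1$ in $\hg$, so that $\hg=[\fg_1,\fg_1]\oplus\fm_1\oplus\fc$. The algebra $\fc$ preserves $[\fg_1,\hg]=[\fg_1,\fg_1]\oplus\fm_1$ and kills the first summand. Hence it preserves the orthogonal summand $\fm_1$. It acts there by skew operators commuting with $\fg_1$. By Schur's lemma, these operators are exactly those of $\fz(\fg_1)$.

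So $\fc=\fz(\fg_1)\oplus\fc_0$, where $\fc_0$ is the kernel of the action of $\fc$ on $\fm_1$. This kernel is an ideal of $\hg$. It contains $[\fg_2,\fg_2]$. It also contains $\ft_2$, which kills the vectors of weights $\pm\epsilon_i$ that generate $\fm_1$. Thus $\fg_2\subset\fc_0$. The ideal $\hg_1$ complementary to $\fc_0$ is its centralizer. It contains $\fg_1\oplus\fm_1$, and equals it for dimension reasons. Therefore $\fg_1\subset\hg_1$ is a direct summand of the pair.

\emph{Identifying $\hg_1$.} In the first two cases $\ft_1$ is a Cartan subalgebra of $\hg_1$. The roots of $\hg_1$ are those of $\fg_1$ together with the $\pm\epsilon_i$. This gives $\gl_n\subset\fsl_{n+1}$ and $\so_{2n}\subset\so_{2n+1}$.

In the third case, suppose first $n\geq2$. Then $\Lambda^2\fm_1\simeq\fg_1$ is irreducible and not isomorphic to $\fm_1$. So the bracket on $\fm_1$ is a multiple of the one in $\so_{2n+2}$. The multiple is nonzero because $\hg_1$ is semisimple, and rescaling $\fm_1$ gives $\so_{2n+1}\subset\so_{2n+2}$. If $n=1$, then $\hg_1$ is semisimple of dimension $6$ and $\fg_1$ is not an ideal. The pair is then $\so_3\subset\so_4$.
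\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:walls}]
Suppose that a wall of $G$ or of $\hG$ does not give a facet. The corresponding group $L\times\hat L$ has two roots. By Proposition~\ref{prop:ineq}, some nonzero $x\in\ft$ has rank at most $2$ on $\fm$. The rank is exactly $2$, since $\fm$ is faithful and orthogonal. By Lemma~\ref{lem:two} and indecomposability, the pair is a Gelfand--Tsetlin pair.

Conversely, write $\hn=(\nu_i)$ and $\mu=(\mu_i)$ in the usual coordinates. By Lemma~\ref{lem:red} we may replace $\fsl_{n+1}$ with $\gl_{n+1}$. The classical branching rules \cite[\S8.1]{GW} give the following inequalities on $\tC$:
$$\begin{array}{ll}
\nu_1\geq\mu_1\geq\dots\geq\nu_n\geq\mu_n\geq\nu_{n+1}&\text{for }\gl_n\subset\gl_{n+1},\\
\nu_1\geq\mu_1\geq\dots\geq\mu_{n-1}\geq\nu_n\geq\pm\mu_n&\text{for }\so_{2n}\subset\so_{2n+1},\\
\nu_1\geq\mu_1\geq\dots\geq\nu_n\geq\mu_n\geq\pm\nu_{n+1}&\text{for }\so_{2n+1}\subset\so_{2n+2}.
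\end{array}$$
Every dominance inequality is a positive combination of two linearly independent inequalities from this list. Its face therefore has codimension at least two.
\end{proof}

\section{Faces of any dimension}\label{all}

\subsection{The tables}

For each pair $\fh\subset\hh$ below and each Levi subalgebra $\fl$ of $\fh$, let $\fl_*$ be the generic isotropy of $\fl$ on $\hh/\fh$. Put $d(\fl)=\rk\fl_*$. We say that $\fl$ is \emph{marked} if $\fl_*\not\subset[\fh,\fh]$.

A Levi subalgebra of $\gl(V)$, $\so(V)$ or $\fsp(V)$ is a sum of blocks $\gl_{n_1},\dots,\gl_{n_s}$ and, in the last two cases, a block $\so(V_0)$ or $\fsp(V_0)$. Put $n_0=\dim V_0$, with $n_0=0$ for $\gl(V)$, and
$$\tau_w=\sum_{i=1}^s(n_i-w)_++\left\lfloor\frac{(n_0-w)_+}2\right\rfloor .$$
In the first table $\tau_w$ refers to the first factor of $\fh$, and $\tau'_w$ to the second. The symbol $[\fl=\fh]$ is $1$ if $\fl=\fh$ and $0$ otherwise.

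$$\begin{array}{r|l|l|l|l}
&\fh&\hh&&d(\fl)\\\hline
1&\gl_n&\fsl_{n+r}&n\geq r\geq1&\tau_r\\
2&\fs(\gl_n\oplus\gl_r)&\fsl_{n+r}&n\geq r\geq2&\tau_r+(r-1)[\fl=\fh]\\
3&\so_n&\so_{n+r}&n\geq r+2\geq3&\tau_r\\
4&\fsp_{2n}&\fsp_{2n+2r}&n\geq r\geq1&\tau_{2r}\\
5&\fsp_{2n}\oplus\fsp_{2r}&\fsp_{2n+2r}&n\geq r\geq1&\tau_{2r}+\eta\\
6&\fsp_{2n}\oplus\fsl_2\oplus\fsl_2&\fsp_{2n+4}&n\geq1&\tau_4+[\fl=\fh]\\
7&\fsp_{2n}\oplus\fsp_{2n'}\oplus\fsl_2&\fsp_{2n+2}\oplus\fsp_{2n'+2}&n\geq1,\ n'\geq0&\tau_2+\tau_2'+[\fl=\fh]
\end{array}$$

In row 1 the centre of $\fh$ is that of $\fs(\gl_n\oplus\gl_r)$. In row 7 the factor $\fsl_2$ is embedded diagonally. In row 5:
\begin{itemize}
\item $\eta=r$ if $\fl=\fh$;
\item $\eta=1$ if $\fl$ is obtained by replacing exactly one factor $\fsp_{2a}$ of $\fh$ with $\gl_p\oplus\fsp_{2a-2p}$ $(p\geq1)$, and at least one of $p=1$, $a=2$, $r=1$ holds;
\item $\eta=0$ in all other cases.
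\end{itemize}

The second table gives $d(\fh)$ and lists all proper Levi subalgebras with $d(\fl)\neq0$. In the exceptional cases these are named by their type.

$$\begin{array}{r|l|l|l|l}
&\fh&\hh&d(\fh)&\text{proper }\fl:\ d(\fl)\\\hline
8&\text{simple}&\fh\oplus\fh&\rk\fh&\\
9&\fsp_{2n}\ (n\geq2)&\fsl_{2n}&n&\gl_1\oplus\fsp_{2n-2}:1;\quad \gl_2\ (\text{if }n=2):1\\
10&\fsp_{2n}\oplus k\ (n\geq2)&\fsl_{2n+1}&1^*&\\
11&\gl_n\ (n\geq5)&\so_{2n}&\lceil n/2\rceil&\gl_1\oplus\gl_{n-1}:1\\
12&A_2&G_2&1&\\
13&G_2&\so_7,\ \so_8&2,\ 1&\\
14&\mathfrak{spin}_7&\so_9,\ \so_{10}&2,\ 1&\\
15&D_4&F_4&2&\\
16&B_4&F_4&3&B_3:2;\quad A_1+B_2:1;\quad A_3:1\\
17&A_5&E_6&2&\\
18&B_4&E_6&1&\\
19&D_5\oplus k&E_6&4^*&D_4:1;\quad A_4:1^*\\
20&F_4&E_6&4&B_3:1;\quad C_3:1\\
21&D_6&E_7&3&\\
22&E_6&E_7&4&D_5:1\\
23&E_7&E_8&4&
\end{array}$$

\begin{prop}\label{prop:tables}
The values of $d(\fl)$ are as tabulated. The marked Levi subalgebras are those with $\tau_r>0$ in rows 1 and 2, those with $d(\fl)>0$ and $n$ odd in row 11, and the starred ones.
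\end{prop}

The values $d(\fh)$, and whether $\fh$ is marked, are known. Indeed, by Lemma~\ref{lem:knop}, $\rk\hh-d(\fh)$ is the dimension of the Cartan space tabulated in \cite[\S1]{Lo}, where $[\fh,\fh]$ is treated as well. We quote these values in rows 12--23. The rest of the proposition is proved in Section~\ref{aux}.

\subsection{Reduction to the tables}

The \emph{essential part} $\fe$ of $\fg$ is the ideal generated by the generic isotropy of $\fg$ on $\fm$. We use Losev's classification \cite[Theorem 1.3 and Proposition 2.6]{Lo} in the following form.

\begin{prop}[Losev]\label{prop:losev}
There are a decomposition into ideals $\hg=\hh_0\oplus\hh_1\oplus\dots\oplus\hh_N$ and pairs $\fh_i\subset\hh_i$ $(1\leq i\leq N)$, each isomorphic to one in rows 1--23, such that
\begin{equation}\label{eq:sand}
\bigoplus_{i=1}^N[\fh_i,\fh_i]\ \subset\ \fe\ \subset\ \bigoplus_{i=1}^N\fh_i .
\end{equation}
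\end{prop}

Our list allows a few more values of the parameters than his, which is harmless. His pair $\fsl_4\subset\so_8$ appears in row 3, by triality.

Each $[\fh_i,\fh_i]$ is an ideal of $\fg$. A face $\cF$ with Levi subalgebra $\fl$ therefore determines the Levi subalgebras
$$\fl_i=(\fl\cap[\fh_i,\fh_i])\oplus\fz(\fh_i)\subset\fh_i .$$

\begin{proof}[Proof of Theorem~\ref{th:table}]
For general $v\in\fm$ we have $\fl_v\subset\fg_v\subset\fe$. So $\fl_*$ is the generic isotropy of $\fl\cap\fe=\fe\cap\bigoplus\fl_i$. Up to trivial summands, the $\fe$-module $\fm$ is $\bigoplus\hh_i/\fh_i$. Hence $\fl_*$ is the kernel of the homomorphism
$$\bigoplus(\fl_i)_*\longrightarrow\Big(\bigoplus\fh_i\Big)\Big/\fe .$$
The source is reductive and the target is abelian. So $\rk\fl_*$ equals $\sum d(\fl_i)$ minus the dimension of the image. Every $\fz(\fh_i)$ has dimension at most one. The image is therefore that of $\bigoplus_{i\in J}\fz(\fh_i)$, and its dimension is $|J|-\dim\big(\fe\cap\bigoplus_{i\in J}\fz(\fh_i)\big)$. We conclude by Theorem~\ref{th:rank}.
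\end{proof}

\begin{rem}
It is not necessary to know $\fe$ beforehand. For any ideal $\fe'$ of $\fg$ of the form \eqref{eq:sand}, the same proof shows that the right-hand side of \eqref{eq:main} is $\rk(\fl_*\cap\fe')$. Thus $\delta_\cF$ is the largest value obtained from such ideals.
\end{rem}

\section{Examples}\label{examples}

\begin{exple}
Let $G\subsetneq\mathrm{SL}(V)$ be any connected subgroup acting irreducibly on $V$. Then all faces are full unless $G=\mathrm{Sp}(V)$. This covers the three families of \cite{MR} other than tensor products.

Indeed, $V$ is isotypic under the ideal $\fe$. By Proposition~\ref{prop:losev}, this leaves only $\fe=0$ and $\fe=\fsp(V)$. In the second case $\fg=\fsp(V)$, since $\fsp(V)$ is its own normalizer. Row 9 then gives every $\delta_\cF$.
\end{exple}

\begin{exple}
Let $\cF$ consist of the weights of $\mathrm{GL}_n$ that are constant on blocks of sizes $n_1,\dots,n_s$. For $\mathrm{GL}_n\subset\mathrm{GL}_{n+r}$ with $r\geq1$, we get $\delta_\cF=\sum(n_i-r)_+$. For $\mathrm{SL}_n\subset\mathrm{SL}_{n+r}$ the marking intervenes, and $\delta_\cF=\big(\sum(n_i-r)_+-1\big)_+$.
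\end{exple}

\begin{exple}
Take $\mathrm{GL}_2\subset\mathrm{SL}_3$. An element of $\mathrm{SL}_2$ fixing a general flag of $k^3$ fixes a general vector and a general covector of $k^2$, so it is trivial. Yet the wall of $\mathrm{GL}_2$ is not full, by Theorem~\ref{th:walls}. So finite isotropy on $\hG/\hat B$ for the \emph{derived} group of $G$, the hypothesis of \cite[Th\'eor\`eme 3]{MR}, does not imply that all faces are full. With $G$ in place of its derived group, the condition becomes necessary and sufficient.
\end{exple}

\begin{cor}
For a reduced pair the following are equivalent:
\begin{enumerate}
\item[(i)] all faces are full;
\item[(ii)] $\fe=0$;
\item[(iii)] some point of $\hG/\hat B$ has finite isotropy in $G$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{th:rank} gives (i)$\Leftrightarrow$(ii), and Proposition~\ref{prop:span} gives (iii)$\Rightarrow$(i).

Assume (i), and take $P=G$, $Q=\hat B^-$ and $g$ general. By Proposition~\ref{prop:span}, the algebra $\fq\cap\Ad(g^{-1})\fg$ consists of nilpotent elements. Choose $f$ as in \eqref{eq:semi} with $\hn$ regular. Let $\xi\in\hg^*\simeq\hg$ be the logarithmic derivative of $\gamma\mapsto f(g\gamma)$ at $\gamma=1$. It restricts to $-\hn$ on $\fq$, so it is regular semisimple. It is fixed by $Q\cap g^{-1}Gg$. Hence $\fq\cap\Ad(g^{-1})\fg=0$.
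\end{proof}

\section{Auxiliary computations}\label{aux}

We prove Proposition~\ref{prop:tables}. In this section $\fm=\hh/\fh$. Trivial summands of modules are often omitted, and a subscript $\chi$ denotes a twist by a nonzero character.

\subsection{Tools}

Generic isotropy on a product can be computed one factor at a time. It vanishes as soon as one point has zero isotropy algebra. It is killed by the weight of any nonzero semi-invariant. For a torus it is the kernel of the action. We also use four more facts.

\medskip\noindent
(A) \emph{Let $\fl'\subset\fl$ be a Levi subalgebra. Then $\fl'_*$ is conjugate to the isotropy in $\fl_*$ of a general point of $L/L'$. If $\fl_*$ is toral, this is the intersection of $\fl_*$ with the largest ideal of $\fl$ contained in $\fl'$.}

Indeed $\fl'_*=\fl'\cap\Ad(g)\fl_*$ for general $g\in L$.

\medskip\noindent
(B) \emph{The generic isotropy of $\fsp(W)$ on $\Lambda^2W$ is $\bigoplus\fsl(W_j)$, for a decomposition of $W$ into planes $W_j$. That of $\gl(U)$ on $\Lambda^2U\oplus\Lambda^2U^*$ has the same form, with an extra $\gl_1$ acting on a complementary line if $\dim U$ is odd.}

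This is the classical normal form of a general pair of skew tensors.

\medskip\noindent
(C) \emph{Let $u,v$ be general vectors in a sum of planes $\bigoplus W_j$. For each $c\in k$, exactly one $x\in\bigoplus\fsl(W_j)$ satisfies $xu=cu$ and $xv=-cv$. These $x$ form a toral line.}

Indeed, the components of $u$ and $v$ form a basis of each $W_j$. Since $W_j\simeq W_j^*$, facts (B) and (C) give:
\begin{equation}\label{eq:zero}
\gl(U)\text{ has zero generic isotropy on }\Lambda^2U\oplus\Lambda^2U^*\oplus U\oplus U^*.
\end{equation}

\noindent
(D) \emph{For a simple ideal $\fd$ of $\fl$, define $\iota(\fd)$ by $\tr_\fm(x^2)=\iota(\fd)\tr_\fd(x^2)$ for $x\in\fd$. If $\iota(\fd)\geq1$ for all $\fd$, then $\fl_*$ lies in the sum of the $\fd$ with $\iota(\fd)=1$.}

This is the index test of Andreev, Vinberg and \'Elashvili \cite{AVE}; see also \cite[Proposition 3.1]{Lo}. To prove it, let $x\in\fl_*$ be the derivative of a one-parameter subgroup. Lemma~\ref{lem:ros} gives $\dim\fm_c\leq\dim\fl_c$ for $c\ne0$, so $\tr_\fm(x^2)\leq\tr_\fl(x^2)$. As $\fm$ is faithful, $x$ has no component in $\fz(\fl)$ or in any $\fd$ with $\iota(\fd)>1$. Such elements $x$ span the reductive algebra $\fl_*$.

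\medskip
In rows 9--23 the embedding has Dynkin index one. Hence
$$\iota(\fd)=\frac{j\,\kappa}{h^\vee(\fd)},\qquad\kappa=h^\vee(\hh)-h^\vee([\fh,\fh]),$$
where $j\geq1$ is the Dynkin index of $\fd$ in $[\fh,\fh]$. The dual Coxeter number $h^\vee$ is $n+1$, $2n-1$, $n+1$, $2n-2$ for $A_n$, $B_n$, $C_n$, $D_n$. It is $9$, $12$, $18$, $30$ for $F_4$, $E_6$, $E_7$, $E_8$.

\subsection{The classical series}

In rows 1--7 write $\fh=\fh_1\oplus\fh_2$ and $\fl=\fl_1\oplus\fl_2$. Here $\fh_1$ is the first factor (the first two in row 7), with standard module $V$. In row 2 we work with $\gl_n\oplus\gl_r$, which adds the line of scalars to $\fl_*$.

We have $\fm=M\oplus R$, where $M=(V\otimes W^*)\oplus(V^*\otimes W)$ in rows 1 and 2, and $M=V\otimes W$ otherwise. The algebra $\fh_1$ acts trivially on $W$ and $R$, and $w=\dim W$ is the subscript of $\tau$ in the table. In rows 1--5 the module $R$ is trivial.

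Contraction over a block $\gl_{n_i}$ maps $M$ onto the tensors of rank $\leq n_i$ in $\End(W)$ or $W\otimes W$. Contraction over $V_0$ maps $M$ onto the symmetric or skew tensors of rank $\leq n_0$. Let $Y$ be the product of these varieties of tensors.

By linear algebra and Witt's theorem, the fibre of $M\to Y$ over a tuple of maximal ranks is a single orbit of $L_1$ (with the full orthogonal group in row 3). Its isotropy algebra is obtained by lowering each of $n_0,n_1,\dots,n_s$ to $(n_i-w)_+$, and so has rank $\tau_w$. Consequently
\begin{equation}\label{eq:split}
\rk\fl_*=\tau_w+\rk\fs,
\end{equation}
where $\fs$, the image of $\fl_*$ in $\fl_2$, is the generic isotropy of $\fl_2$ on $Y\times R$.

\paragraph{Rows 1, 3, 4.} Here $\fh_2=0$, so $d(\fl)=\tau_w$. In row 1 the trace is nonzero on $\fl_*$ whenever $\fl_*\neq0$.

\paragraph{Row 2.} If $\fl=\fh$, then $Y=\End(W)$ and $\fs$ is a Cartan subalgebra, of rank $r$.

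Suppose $\fl\neq\fh$. Write $\mathrm{id}_W=\sum\pi_i$ with orthogonal idempotents of ranks $\leq n_i$. If $\fl_1$ has several blocks, arrange that $\pi_1\neq0,\mathrm{id}$. For general $A\in\End(W)$, consider the point $(A\pi_i)_i$ of $Y$. Its isotropy commutes with $A$ and with a fixed projector $\pi\ne0,\mathrm{id}$, namely $\pi_1$ or a central idempotent of $\fl_2$. In an eigenbasis of $A$, the matrix of $\pi$ has no zero entry. So $\fs$ consists of scalars. Removing the scalars from \eqref{eq:split} gives the stated value.

The algebra $\fl$ is marked exactly when $\tr_V/n-\tr_W/r$ is nonzero on $\fl_*$. This holds if $\tau_r>0$. If $\tau_r=0$, then either $\fl_*$ consists of scalars, or $n=r$ and $V\simeq W$ as $\fl_*$-modules. In both cases the character vanishes.

\paragraph{Row 6.} Here $W=W_1\oplus W_2$, $R=W_1\otimes W_2$ and $\fh_2=\so(R)$. Suppose $\fl_1=\fh_1$. Then $Y\subset\Lambda^2W=k^2\oplus R$ projects onto $R$. The generic isotropy of $\fh_2$ is thus that of two vectors of $R$. It is a copy of $\so_2$, which lies in neither factor $\fsl_2$. By (A), $\fs=0$ when $\fl_2\neq\fh_2$.

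If $\fl_1\neq\fh_1$, then $Y$ has a point with a general $u\otimes v$ as a component. The isotropy of this tensor is the line (C), which acts nontrivially on $R$. So $\fs=0$.

\paragraph{Row 7.} Here $\dim W=2$ and $R=S^2W$. If $\fl_1=\fh_1$, the action on $Y$ is trivial. Then $\fs$ is a line if $\fl_2=\fsl_2$, and zero otherwise. If $\fl_1\neq\fh_1$, a general point of $Y\times R$ provides two general elements of $S^2W$, so $\fs=0$.

\paragraph{Rows 8 and 10.} In row 8, $\fh_*$ is a Cartan subalgebra. In row 10, $\fm=\Lambda^2V\oplus V_\chi\oplus V_{-\chi}$. By (B) and (C), $\fh_*$ is a toral line with nonzero components in both $\fsp_{2n}$ and $k$. In both rows (A) gives $\fl_*=0$ for proper $\fl$.

\paragraph{Row 9.} By (B), $\fh_*=\fsl_2^{\,n}$. For $\fl=\gl_1\oplus\fsp_{2n-2}$, the space $H/L$ consists of the pairs of non-orthogonal lines. So $\fl_*$ is the line (C), by (A). The case $n=2$ is $\so_5\subset\so_6$, treated in row 3; both maximal Levi subalgebras give a toral line.

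For $n\geq3$, every other proper Levi subalgebra lies in some $\gl_p\oplus\fsp(V_0)$ with $p\geq2$. For this algebra the indices are $2(n-1)/p>1$ and $(n-1)/(n-p+1)\geq1$. By (D), $\fl_*\subset\fsp(V_0)$. As $\fm$ contains $\Lambda^2V_0\oplus V_0\oplus V_0$, facts (B) and (C) give $\fl_*=0$.

\paragraph{Row 11.} Fact (B) gives $\fh_*$. For $\fl=\gl_1\oplus\gl_{n-1}$, the space $H/L$ consists of the projectors $u\otimes\xi$ of rank one. The isotropy of such a projector is defined by $xu=cu$ and $x\xi=-c\xi$. By (C) it is a line in $\fh_*$. On this line $\tr x=c$ if $n$ is odd, and $\tr x=0$ if $n$ is even.

In any other proper Levi subalgebra all blocks have size at most $\kappa=n-2$. At most one block $\gl(U)$ has this size, since $n\geq5$. By (D), $\fl_*$ is zero or lies in $\fsl(U)$. In the latter case it is zero by \eqref{eq:zero}.

\paragraph{Row 5.} We must show $\rk\fs=\eta$. If $\fl_1=\fh_1$, then $Y=\Lambda^2W$. The result is then row 9 for $r\geq2$, and for $r=1$ the action on $Y$ is trivial.

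Next let $\fl_1\neq\fh_1$ and $\fl_2=\fh_2$. We check that $\fs$ is a toral line when $\eta=1$, and zero otherwise.

If $r=1$, each block $\gl_{n_i}$ contributes one general element of $S^2W$, which gives the claim. If $n=r\geq2$, then $\fs\simeq\fl_*$, and exchanging the two factors brings us back to row 9.

Suppose $n>r\geq2$. For $\fl_1=\gl_p\oplus\fsp_{2q}$ the variety $Y$ is
$$Y_{p,q}=(W\otimes W)_{\rk\leq p}\times(\Lambda^2W)_{\rk\leq2q}.$$
If $p=1$, then $q\geq r$, and $\fs$ is a toral line by (B) and (C). Every other proper $\fl_1$ lies in one with $p\geq2$. For these it suffices to find a point with zero isotropy in a subvariety $Y_{p',q'}\subset Y_{p,q}$.
\begin{itemize}
\item If $r\geq3$, take $p'=\min(p,r)$ and $q'=r-p'$, and use the case $n=r$.
\item If $r=2$ and $p=2$, take $Y_{2,1}$. The generic isotropy on $Y_{2,0}$ is a toral line, by the case $n=r$. It acts nontrivially on the second factor, which spans $\Lambda^2W$.
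\item If $r=2$ and $p\geq3$, take $Y_{3,0}$. Choose general $\sigma\in S^2W$ and $\omega\in\Lambda^2W$, and then $t\neq0$ with $\det(\sigma+t\omega)=0$. The isotropy of $\sigma+t\omega$ fixes $\sigma$ and $\omega$, so it is zero.
\end{itemize}

Finally, if $\fl_1$ and $\fl_2$ are both proper, apply (A) to the action of the simple algebra $\fh_2$ on $Y$. Its generic isotropy is toral, so $\fs=0$.

\subsection{The exceptional pairs}

Here $\fl$ is proper. Irreducible modules are denoted by their dimension in bold type, and $\mathbf8',\mathbf8''$ are the half-spin modules of $\so_8$. We use \eqref{eq:split} freely for sums of standard modules.

\paragraph{Rows 12, 13.} The algebra $\fl$ has semisimple rank at most one. So $d(\fl)=0$ by Theorems~\ref{th:walls} and~\ref{th:rank}.

\paragraph{Row 14.} The module $\fm$ contains $\mathbf7\oplus\mathbf8$. On $\mathbf7$, the three maximal Levi subalgebras of $\so_7$ have generic isotropy $\so_4$, $\gl_1\oplus\so_2$ and $\gl_2$. Each lies in a standard $\so_4=\fsl_2\oplus\fsl_2$. Under this $\so_4$, the module $\mathbf8$ consists of two copies of each two-dimensional module. So $\fl_*=0$.

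The algebra $\so_7$ has the same generic isotropy $\fsl_3\subset G_2$ on $\mathbf7\oplus\mathbf8$ and on $\mathbf8\oplus\mathbf8$. By (A):
\begin{equation}\label{eq:spin}
\text{proper Levi subalgebras of $\so_7$ have zero generic isotropy on $\mathbf7\oplus\mathbf8$ and $\mathbf8\oplus\mathbf8$.}
\end{equation}

\paragraph{Row 15.} Here $\fm=\mathbf8\oplus\mathbf8'\oplus\mathbf8''$. By triality we may assume that $\fl$ lies in $\gl_1\oplus\so_6$ or $\gl_2\oplus\so_4$. Its generic isotropy on $\mathbf8$ then lies in a standard $\so_5=\fsp_4$. This acts on $\mathbf8'\oplus\mathbf8''$ as on four standard modules. So $\fl_*=0$.

\paragraph{Row 16.} Here $\fm=\mathbf{16}$. There are four maximal Levi subalgebras.
\begin{itemize}
\item For $\gl_1\oplus\so_7$ we have $\fm=\mathbf8_\chi\oplus\mathbf8_{-\chi}$. The quadratic form on $\mathbf8_\chi$ is a semi-invariant, so $\fl_*\subset\so_7$. Thus $\fl_*=\fsl_3$. Smaller Levi subalgebras give $0$ by \eqref{eq:spin}.
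\item For $\gl_2\oplus\so_5$ we have $\fm=(\mathbf2\oplus\mathbf1_\chi\oplus\mathbf1_{-\chi})\otimes\mathbf4$. This is row 5 with $n=r=2$ and $p=1$. So $d=1$, and smaller Levi subalgebras give $0$.
\item For $\gl_3\oplus\so_3\simeq\fs(\gl_3\oplus\gl_1)\oplus\fsl_2$ we have $\fm=(\mathbf4\oplus\mathbf4^*)\otimes\mathbf2$. By row 5 with $n=4$ and $r=1$, the generic isotropy of $\gl_3\oplus\gl_1\oplus\fsl_2$ is a block $\gl_1\subset\gl_3$. Its traceless part is zero, so $\fl_*=0$.
\item For $\gl_4$ we have $\fm=\mathbf1_\chi\oplus\mathbf1_{-\chi}\oplus\mathbf6\oplus\mathbf4\oplus\mathbf4^*$, so $\fl_*\subset\fsl_4$. The summand $\mathbf6$ leaves $\fsp_4$, and the last two leave $\fsl_2$.
\end{itemize}
A proper Levi subalgebra of $\gl_4$ is properly contained in one of the first three algebras, so it gives $0$.

\paragraph{Rows 17, 18, 21, 23.} Here $\kappa=6,5,8,12$ respectively. By (D), $\fl_*=0$ in row 17. In the other three rows it remains to treat
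$$\so_7\text{ on }\mathbf7\oplus4\cdot\mathbf8,\qquad
\so_{10}\text{ on }2(\mathbf{16}\oplus\mathbf{16}^*),\qquad
E_6\text{ on }2(\mathbf{27}\oplus\mathbf{27}^*).$$
The first reduces to $\fsl_4$ on $4(\mathbf4\oplus\mathbf4^*)$, which gives $0$. The second has the same generic isotropy as $B_5$ on $\mathbf{11}\oplus2\cdot\mathbf{32}$, that is, on $E_7/B_5$. The third reduces to $F_4$ on $3\cdot\mathbf{26}$, that is, on $E_7/F_4$. Neither $B_5\subset E_7$ nor $F_4\subset E_7$ is in the tables. So both give $0$, by Proposition~\ref{prop:losev}.

\paragraph{Row 19.} Here $\fm=\mathbf{16}_\chi\oplus\mathbf{16}^*_{-\chi}$ and $\kappa=4$. Suppose $\fl$ is not of type $D_4$ or $A_4$. By (D), $\fl_*$ is zero or lies in a factor $\fsl_4$. This factor acts on $4(\mathbf4\oplus\mathbf4^*)$ or on $2(\mathbf6\oplus\mathbf4\oplus\mathbf4^*)$. So $\fl_*=0$, using \eqref{eq:zero} in the second case.

In type $D_4$, $\fm=\mathbf8'_a\oplus\mathbf8'_{-a}\oplus\mathbf8''_b\oplus\mathbf8''_{-b}$, where $a,b$ form a basis of $\fz(\fl)^*$. The quadratic semi-invariants force $\fl_*\subset\so_8$. The first two summands leave $\fsl_4$, acting on $2(\mathbf4\oplus\mathbf4^*)$. So $\fl_*=\fsl_2$, and $\fl$ is not marked.

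In type $A_4$, write $\fl=\gl(U)\oplus k$. Then $\mathbf{16}_\chi$ is $k\oplus\Lambda^2U\oplus\Lambda^4U$ twisted by $\chi-\frac12\tr_U$. The first summand forces $\chi=\frac12\tr_U$, which leaves a copy of $\gl(U)$. By (B), the second summand and its dual leave $\fsl(W_1)\oplus\fsl(W_2)\oplus\gl_1$. An element $c\in\gl_1$ acts on $\Lambda^4U\simeq W_1\oplus W_2\oplus k$ by $(c,c,0)$. By (C), $\fl_*$ is a line on which $\chi=c/2$. So $d=1$ and $\fl$ is marked.

\paragraph{Row 20.} Here $\fm=\mathbf{26}$ and $\kappa=3$. In type $B_3$, $\fm$ is $\mathbf7\oplus\mathbf8\oplus\mathbf8$ plus lines, two of which have nonzero weight. So $\fl_*\subset\so_7$. The summand $\mathbf7$ leaves $\fsl_4$ on $2(\mathbf4\oplus\mathbf4^*)$, and $\fl_*=\fsl_2$. Smaller Levi subalgebras give $0$ by \eqref{eq:spin}.

In type $C_3$, $\fm=\mathbf{14}\oplus\mathbf6_\chi\oplus\mathbf6_{-\chi}$ is the module of row 10 with $n=3$. So $d=1$, and smaller Levi subalgebras give $0$.

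For the two maximal Levi subalgebras of type $A_2+A_1$, fact (D) leaves only the long root $\fsl_3$. It acts on $3(\mathbf3\oplus\mathbf3^*)$, which gives $0$.

\paragraph{Row 22.} Here $\fm=\mathbf{27}\oplus\mathbf{27}^*$ and $\kappa=6$. In type $D_5$, $\mathbf{27}=\mathbf1_\chi\oplus\mathbf{10}\oplus\mathbf{16}$, so $\fl_*\subset\so_{10}$. The two copies of $\mathbf{10}$ leave $\so_8$ on $2(\mathbf8'\oplus\mathbf8'')$. As in row 19, $\fl_*=\fsl_2$.

In the other types, (D) leaves a factor $D_4$ or $A_5$. The first acts on $2(\mathbf8\oplus\mathbf8'\oplus\mathbf8'')$, which reduces to $\fsl_4$ on $4(\mathbf4\oplus\mathbf4^*)$ and gives $0$. The second acts on $\Lambda^2U\oplus\Lambda^2U^*\oplus2(U\oplus U^*)$, which gives $0$ by \eqref{eq:zero}.

\medskip
This completes the proof of Proposition~\ref{prop:tables}.\hfill$\square$

\begin{thebibliography}{KTW}

\bibitem[AVE]{AVE} E.~M. Andreev, E.~B. Vinberg, A.~G. \'Elashvili, \emph{Orbits of greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl. 1 (1967), 257--261.

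\bibitem[BK]{BK} P. Belkale, S. Kumar, \emph{Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. 166 (2006), 185--228.

\bibitem[BS]{BS} A. Berenstein, R. Sjamaar, \emph{Coadjoint orbits, moment polytopes, and the Hilbert--Mumford criterion}, J. Amer. Math. Soc. 13 (2000), 433--466.

\bibitem[GW]{GW} R. Goodman, N. Wallach, \emph{Symmetry, Representations, and Invariants}, Springer, 2009.

\bibitem[Kn]{Kn} F. Knop, \emph{Weylgruppe und Momentabbildung}, Invent. Math. 99 (1990), 1--23.

\bibitem[KTW]{KTW} A. Knutson, T. Tao, C. Woodward, \emph{The honeycomb model of $\mathrm{GL}_n(\mathbb C)$ tensor products II}, J. Amer. Math. Soc. 17 (2004), 19--48.

\bibitem[Lo]{Lo} I.~V. Losev, \emph{Computation of the Cartan spaces of affine homogeneous spaces}, Sb. Math. 198 (2007). Numbering as in arXiv:math/0606101.

\bibitem[MR]{MR} P.-L. Montagard, N. Ressayre, \emph{Sur des faces du LR-c\^one g\'en\'eralis\'e}, arXiv:math/0406272 (2004). All our references are to this version.

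\bibitem[Pa]{Pa} D.~I. Panyushev, \emph{Complexity and rank of homogeneous spaces}, Geom. Dedicata 34 (1990), 249--269.

\bibitem[PvP]{PvP} G. Pezzini, M. van Pruijssen, \emph{On the extended weight monoid and its applications to orthogonal polynomials}, arXiv:2005.09490.

\bibitem[PV]{PV} V.~L. Popov, E.~B. Vinberg, \emph{Invariant theory}, in Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem[R1]{R1} N. Ressayre, \emph{Geometric invariant theory and the generalized eigenvalue problem}, Invent. Math. 180 (2010), 389--441.

\bibitem[R2]{R2} N. Ressayre, \emph{Geometric invariant theory and generalized eigenvalue problem II}, Ann. Inst. Fourier 61 (2011), 1467--1491.

\end{thebibliography}

\end{document}
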